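\documentclass[aps,preprint,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Preparing optimally squeezed steady states of nanomechanical cantilevers by qubit dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much squeezing one decaying qubit can sustain in a nanomechanical cantilever. Let $\gamma$ be the mechanical damping rate, $n_{th}$ the thermal phonon number and $\Gamma$ the qubit decay rate. No Hamiltonian control with subexponential energy growth keeps the quadrature variance, in vacuum units, below $V_*=\gamma(n_{th}+1/2)/(\gamma+w\Gamma)$, where $w=0.278\ldots$ solves $we^{w}=1/e$. We construct a protocol that approaches $V_*$ at strong coupling and uses only red-sideband and carrier pulses on the qubit. For a high-$Q$ cantilever, $V_*$ lies at least $2.55$ dB below the best variance of the two-tone scheme in the same regime.
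\end{abstract}

\maketitle

\section{Introduction}

In a squeezed state, one quadrature of a mechanical oscillator fluctuates less than in the ground state. Such states help to detect weak forces \cite{Caves}, but the support heats the oscillator, so they must be regenerated all the time. A parametric drive alone lowers the stationary variance by at most 3 dB \cite{MW}. To go further, J. I. Cirac \emph{et al.} \cite{Cirac} proposed driving a decaying two-level system on its red and blue sidebands, which makes the squeezed vacuum a dark state. P. Rabl \emph{et al.} \cite{Rabl} carried this two-tone scheme over to a nanomechanical resonator and solved it at finite temperature for weak and for strong coupling. X. Wang \emph{et al.} \cite{Wang} showed how to realize it with a flux qubit and a magnetized cantilever, and obtained the squeezed vacuum as the steady state when mechanical damping is negligible. A. Kronwald \emph{et al.} \cite{Kronwald} optimized the version in which a linear cavity replaces the qubit. The scheme has been demonstrated with a trapped ion \cite{Kienzler} and with a cavity \cite{Wollman}. Limits for whole families of linear networks were derived by A. Harwood and A. Serafini \cite{Harwood} and by F. Massel \cite{Massel}. They do not cover a qubit, which saturates. To our knowledge, the best squeezing that a qubit can sustain has not been determined.

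In this work we determine it for the system of Ref.~\cite{Wang}. The result has two parts. First, an entropy balance gives a lower bound on the variance for arbitrary joint Hamiltonians. Second, this bound is approached with the linear qubit--cantilever coupling alone. The new protocol does not aim at a dark state. It amplifies the unwanted quadrature far above the parametric threshold and uses the qubit only to confine that quadrature, through operations that hardly disturb the squeezed one.

Entropy balance is an established way to limit control. It underlies the results of H. Touchette and S. Lloyd \cite{Touchette}, the data-rate theorem \cite{Tatikonda} and the recent classical bounds of M. P. Leighton \emph{et al.} \cite{Leighton}. B. de Neeve \emph{et al.} \cite{deNeeve} designed a pulsed cooling method that comes within a constant factor of the entropy limit of a qubit reset. Our lower bound follows this line of thought, together with the link between entropy growth and Fisher information \cite{Konig}. The main new step is to show that the bound can be reached.

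Section II defines the model and states the result. Section III proves the lower bound. Section IV constructs the protocol and compares it with the two-tone scheme. Section V concludes, and three appendices contain the technical steps.

\section{The model of a cantilever coupled to a decaying qubit under general driving}

We set $\hbar=1$ and work in the frame rotating with the qubit and the cantilever. The master equation is
\begin{align}
\dot\rho&=-i[H(t),\rho]+\mathcal L_0\rho ,\label{master}\\
\mathcal L_0&=\Gamma D[\sigma_-]+\Gamma_\varphi D[\sigma_z]+\gamma(n_{th}+1)D[b]+\gamma n_{th}D[b^\dagger],\nonumber
\end{align}
where $D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and $\sigma_-=|g\rangle\langle e|$. We take $\Gamma,\gamma>0$ and $n_{th}\ge0$. This is the equation of Refs.~\cite{Rabl,Wang}, with an arbitrary dephasing rate $\Gamma_\varphi\ge0$ added. We write
\[
b=\frac{x+ip}{\sqrt2},\qquad N=b^\dagger b,\qquad \nu=n_{th}+\tfrac12,\qquad V=2\,\mathrm{Var}(x).
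\]
Thus $V$ is the variance of $b+b^\dagger$, and $V<1$ means squeezing. A state is called \emph{regular} if all moments $\langle N^m\rangle$ are finite.

Modulating the gap of the flux qubit produces the red and blue sidebands \cite{Wang}, and a resonant modulation of its bias flux drives the carrier transition. The available Hamiltonians are therefore
\begin{equation}
H(t)=\sigma_+\left[\Theta_1(t)b+\Theta_2(t)b^\dagger+\Omega(t)\right]+\text{H.c.},\qquad |\Theta_1|,|\Theta_2|,|\Omega|\le g .\label{side}
\end{equation}
We call such a choice a \emph{sideband protocol} of strength $g$. The two-tone scheme has constant $\Theta_1,\Theta_2$ and $\Omega=0$.

For the lower bound we allow much more. An \emph{admissible control} is any joint Hamiltonian $H(t)$ for which $\langle N^2\rangle$ is bounded on finite time intervals and $\ln(1+\langle N\rangle)=o(t)$. This excludes exponential runaway of the energy. Sideband protocols started in a regular state are admissible, because the bath damping keeps $\langle N^2\rangle$ bounded. In both classes the control may be drawn at random, independently of the system, and $V$ then refers to the averaged state. No measurements are made.

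Let $w=0.27846\ldots$ be the solution of $1+\ln w=-w$, and define
\begin{equation}
V_*=\frac{\gamma\,(n_{th}+\frac12)}{\gamma+w\Gamma}.\label{Vstar}
\end{equation}
Our result is the following.

(i) \emph{Every admissible control satisfies}
\begin{equation}
\limsup_{T\to\infty}\frac1T\int_0^T\frac{dt}{V(t)}\le\frac1{V_*},
\qquad\text{\emph{and hence}}\qquad
\liminf_{T\to\infty}\frac1T\int_0^TV(t)\,dt\ge V_* .\label{lower}
\end{equation}

(ii) \emph{For every $\varepsilon>0$ there is a sideband protocol of finite strength, with $\Theta_2=0$, such that for every regular initial state}
\begin{equation}
\limsup_{T\to\infty}\frac1T\int_0^TV(t)\,dt\le V_*+\varepsilon .\label{upper}
\end{equation}

Consequently, the time-averaged variance can be held below the vacuum level if and only if
\begin{equation}
n_{th}<\tfrac12+w\,\Gamma/\gamma .\label{threshold}
\end{equation}
The squeezing in (ii) is steady and not merely stroboscopic. Indeed, Eqs.~(\ref{lower}) and (\ref{upper}) imply that the long-time average of $(V-V_*)^2/V$ is at most $\varepsilon$.

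\section{Limit on the squeezing of the cantilever by entropy balance}

Let $\rho=\sum_j\lambda_j|j\rangle\langle j|$ be the joint state, $S$ its von Neumann entropy, and $A_{jk}=\langle j|A|k\rangle$. The Hamiltonian does not change $S$. A dissipator $D[A]$ contributes the rate
\begin{equation}
\dot S_A=\sum_{jk}|A_{jk}|^2\lambda_k\ln\frac{\lambda_k}{\lambda_j}.\label{SA}
\end{equation}
Appendix A justifies this in the integrated form that we need.

For any $z>0$, the inequality $\ln t\ge1-1/t$ at $t=\lambda_k/(z\lambda_j)$ gives
\begin{equation}
\dot S_A\ge(1+\ln z)\langle A^\dagger A\rangle-z\langle AA^\dagger\rangle .\label{tangent}
\end{equation}
With $z=1$ we find $\dot S_{\sigma_z}\ge0$. With $z=w$ we find
\begin{equation}
\dot S_{\sigma_-}\ge-w\langle\sigma_+\sigma_-+\sigma_-\sigma_+\rangle=-w .\label{qubit}
\end{equation}
So the qubit removes entropy at a rate of at most $w\Gamma$, however it is correlated with the cantilever. A maximization of the same type occurs for two-level refrigerators \cite{Erdman}.

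For the mechanical bath, put $\Delta_{jk}=\lambda_k-\lambda_j$. The relation $\langle[b,b^\dagger]\rangle=1$ reads $\sum|b_{jk}|^2\Delta_{jk}=-1$, so that
\begin{equation}
(n_{th}+1)\dot S_b+n_{th}\dot S_{b^\dagger}=-1+\sum_{jk}|b_{jk}|^2a_{jk},\label{bath}
\end{equation}
where
\[
a_{jk}=(\lambda_k+n_{th}\Delta_{jk})\ln\frac{\lambda_k}{\lambda_j}-\Delta_{jk}
=\Delta_{jk}^2\int_0^1\frac{n_{th}+1-s}{\lambda_j+s\Delta_{jk}}\,ds\ge0 .
\]
Define $\mu_{jk}=\int_0^1(n_{th}+1-s)(\lambda_j+s\Delta_{jk})\,ds$. Since $\int_0^1(n_{th}+1-s)\,ds=\nu$, the Cauchy--Schwarz inequality and a direct sum give
\begin{equation}
\nu|\Delta_{jk}|\le\sqrt{a_{jk}\mu_{jk}},\qquad \mu_{jk}+\mu_{kj}=\nu(\lambda_j+\lambda_k).\label{CS}
\end{equation}
Now let $\tilde x=x-\langle x\rangle$. From $\langle[b,\tilde x]\rangle=1/\sqrt2$ and Eq.~(\ref{CS}),
\[
\frac{\nu^2}{2}=\Big|\sum_{jk}b_{jk}\tilde x_{kj}\,\nu\Delta_{jk}\Big|^2
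\le\sum_{jk}|b_{jk}|^2a_{jk}\sum_{jk}|\tilde x_{kj}|^2\mu_{jk}
=\frac{\nu V}{2}\sum_{jk}|b_{jk}|^2a_{jk}.
\]
The sum in Eq.~(\ref{bath}) is thus at least $\nu/V$. Collecting all contributions, we obtain
\begin{equation}
S(T)-S(0)\ge\int_0^T\Big[\frac{\gamma\nu}{V(t)}-\gamma-w\Gamma\Big]dt .\label{balance}
\end{equation}

A thermal state maximizes the entropy at fixed energy, so $S(T)\le\ln[2e(1+\langle N\rangle)]=o(T)$. This proves the first inequality in Eq.~(\ref{lower}), and the second follows from the convexity of $1/V$. For a random control we apply Eq.~(\ref{balance}) to each realization and average. Entropy and variance are concave in the state, so the same inequality holds for the averaged state. This completes the proof of (i).

The first relation in Eq.~(\ref{CS}) is strict when $\Delta_{jk}\ne0$. Therefore every stationary state of a constant admissible Hamiltonian has $V>V_*$ strictly.

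\section{Engineering the optimally squeezed states of the cantilever}

We first construct a target dynamics whose variance is close to $V_*$. Appendix C then reproduces it with the Hamiltonian (\ref{side}).

Fix a gain $\chi$ with
\begin{equation}
0<\lambda\equiv\chi-\gamma/2<w\Gamma .\label{gain}
\end{equation}
Let $y=p/\Lambda$, where $\Lambda$ is a large scale, and let $Y\ge1$. Choose a smooth even function $\phi$ with $0\le\phi\le1$, equal to $1$ on $[-Y,Y]$ and zero outside $[-2Y,2Y]$. The first ingredient is a parametric drive that saturates at large momentum,
\begin{equation}
H_s=-\frac\chi2\{x,f(p)\},\qquad f(p)=\Lambda F(p/\Lambda),\qquad F(y)=\int_0^y\phi^2 .
\end{equation}
For $|y|\le Y$ it contracts $x$ at the rate $\chi$. The momentum then grows at the net rate $\lambda$.

The second ingredient is a finite family of swap operations,
\begin{equation}
U_{c,\pm}=e^{\mp ih_c},\qquad h_c=\sigma_+\,e^{-i(1-w)c\Lambda x}\,\vartheta\Big(\frac{y-c}{\ell}\Big)+\text{H.c.}
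\end{equation}
Here $\vartheta$ is a fixed nonzero smooth function supported in $[-1,1]$, with $0\le\vartheta\le\pi/2$. The label $c$ runs over the multiples of a step $\delta$ with $|c|\le C$. The operation $U_{c,\pm}$ rotates the pair of states
\begin{equation}
|y=c+\ell\xi,\;g\rangle\longleftrightarrow|y=wc+\ell\xi,\;e\rangle\label{pair}
\end{equation}
by the angle $\pm\vartheta(\xi)$. Each operation is applied at random with rate $r/2$, so the target generator is
\begin{equation}
\mathcal L\rho=\mathcal L_0\rho-i[H_s,\rho]+\frac r2\sum_{c,\pm}\big(U_{c,\pm}\rho U_{c,\pm}^\dagger-\rho\big).\label{target}
\end{equation}

The mechanism is simple. The windows in Eq.~(\ref{pair}) are denser on the excited branch by the factor $1/w$. Fast swaps therefore keep the qubit excited with probability $w/(1+w)$. A decay leaves the momentum at its reduced value $wc$, and so lowers $\ln|p|$ by $\ln(1/w)=1+w$. On average $\ln|p|$ is lowered at the rate $w\Gamma$, which exceeds $\lambda$. Meanwhile the swaps nearly commute with $x$, because they only translate $p$ inside very wide windows.

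Appendix B turns this picture into a proof. It gives constants $\theta,A_0>0$, independent of $Y$, with the following property. For every $Y\ge1$ one can choose $\ell,\delta,r,C$ such that, for all large $\Lambda$, every regular stationary state of $\mathcal L$ obeys
\begin{equation}
\mathrm{Prob}(|y|>Y)\le A_0Y^{-\theta}.\label{tail}
\end{equation}

We now calculate the variance in such a state. In the rest of this calculation, the constants in $O(\cdot)$ may depend on every parameter except $\Lambda$. With $T_c=|g\rangle\langle g|+|e\rangle\langle e|e^{i(1-w)c\Lambda x}$ we have $h_c=T_c^\dagger\vartheta\sigma_xT_c$. Since $T_c$ commutes with $x$,
\begin{equation}
U_{c,\pm}^\dagger\,x\,U_{c,\pm}=x\pm B_c/\Lambda,\qquad B_c=\ell^{-1}T_c^\dagger\vartheta'\sigma_xT_c .\label{kick}
\end{equation}
The operators $B_c$ and $[x,B_c]$ are bounded uniformly for $\Lambda\ge1$. The parametric drive gives
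\begin{align*}
i[H_s,x^2]&=-2\chi\,xf'x+\tfrac\chi2f''',\\
i[H_s,x^4]&=-4\chi\,x^2f'x^2+2\chi\,xf'''x+\tfrac\chi2\{x^2,f'''\},
\end{align*}
where $0\le f'\le1$ and $f'''=O(\Lambda^{-2})$. The bath acts on functions of $x$ as $-\frac\gamma2x\partial_x+\frac{\gamma\nu}2\partial_x^2$. Stationarity of $\langle x^2\rangle$ and $\langle x^4\rangle$ therefore yields
\begin{align}
\gamma\langle x^2\rangle+2\chi\langle xf'x\rangle&=\gamma\nu+O(\Lambda^{-2}),\label{x2}\\
2\gamma\langle x^4\rangle&\le6\gamma\nu\langle x^2\rangle+O(\Lambda^{-1})\big(1+\langle x^4\rangle\big).
\end{align}
Hence $\langle x^2\rangle\le\nu+O(\Lambda^{-2})$, and $\langle x^4\rangle\le4\nu^2$ for large $\Lambda$.

The function $1-f'$ vanishes for $|y|\le Y$, and $x(1-f')x=\frac12\{x^2,1-f'\}-\frac12f'''$. The Cauchy--Schwarz inequality and Eq.~(\ref{tail}) give
\[
\langle x(1-f')x\rangle\le2\nu\sqrt{A_0Y^{-\theta}}+O(\Lambda^{-2}).
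\]
Inserting this into Eq.~(\ref{x2}), we arrive at
\begin{equation}
2\langle x^2\rangle\le\frac{2\gamma\nu+8\chi\nu\sqrt{A_0Y^{-\theta}}}{\gamma+2\chi}+O(\Lambda^{-2}).\label{result}
\end{equation}
We choose $\chi$ close to $\gamma/2+w\Gamma$, then $Y$ large, and finally $\Lambda$ large. The right side is then below $V_*+\varepsilon/2$.

The actual protocol divides time into short periods. In each period one of finitely many sequences of red-sideband and carrier pulses is drawn at random and applied, and the drive is then switched off. Appendix C shows that the sequences can be chosen so that the long-time average of $2\langle x^2\rangle$ is at most $V_*+\varepsilon$. Since $V\le2\langle x^2\rangle$, this proves (ii).

We next compare $V_*$ with the two-tone scheme, for $\Gamma_\varphi=0$. Consider the high-$Q$ limit $\gamma\to0$ at fixed $\Gamma_{th}=\gamma(2n_{th}+1)$, in which
\begin{equation}
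V_*=\frac{\Gamma_{th}}{2w\Gamma}\simeq1.796\,\frac{\Gamma_{th}}\Gamma .
\end{equation}
Put $\tanh\zeta=\Theta_2/\Theta_1$ and $\Theta^2=\Theta_1^2-\Theta_2^2$. For $\Theta\ll\Gamma$, Ref.~\cite{Rabl} gives $V=e^{-2\zeta}+\Gamma_{th}\Gamma/4\Theta^2$, which is far above $V_*$.

For $\Theta\gg\Gamma$, Ref.~\cite{Rabl} derives a rate equation for the probability $P_n$ of the $n$th dressed doublet in the squeezed frame, with $P_0$ the probability of the dark state. In the high-$Q$ limit its upward and downward rates are
\[
T_+(0)=q\Gamma,\qquad T_+(n)=q\Gamma(n+\tfrac12),\qquad T_-(n)=q\Gamma(n-\tfrac12)+\tfrac\Gamma2\qquad(n\ge1),
\]
where $q=\Gamma_{th}\cosh(2\zeta)/2\Gamma$. The variance is $V=e^{-2\zeta}(2\langle n\rangle+P_0)$. Detailed balance gives $P_n\sim n^{-1/(2q)}$, so $V$ diverges for $q\ge1/4$. For $q<1/4$, the first two moment balances give $P_0=1-2q$ and $\langle n\rangle=2q(1-q)/(1-4q)$. Since $e^{-2\zeta}>\Gamma_{th}/4q\Gamma$,
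\begin{equation}
V>\frac{\Gamma_{th}}\Gamma\,\frac{1-2q+4q^2}{4q(1-4q)}\ge\Big(\frac32+\sqrt3\Big)\frac{\Gamma_{th}}\Gamma\simeq3.232\,\frac{\Gamma_{th}}\Gamma .
\end{equation}
The present protocol therefore gains a factor of at least $1.80$, or $2.55$ dB. For $0.5\le\Gamma_{th}/\Gamma<2w\simeq0.557$ it still squeezes, whereas the strong-coupling two-tone variance diverges for every $\zeta$. We have no closed form for the two-tone variance at intermediate $\Theta$. By the last remark of Section III, however, each such setting is also beaten once $\varepsilon$ is small enough.

As an example, the rates of Ref.~\cite{Wang} are $\Gamma=2\pi\times4$ MHz and $\gamma=2\pi\times5$ kHz, with $n_{th}\simeq3$ at 10 mK. They give $V_*\simeq0.016$, or 18 dB. The drive amplitudes chosen there aim at a squeezed vacuum of 7.5 dB.

Finally, we note the limits of the result. Statement (ii) is asymptotic in $g/\Gamma$ and $g/\gamma$, while Eq.~(\ref{side}) needs $g$ to be small compared with the mechanical frequency. The proof gives no useful estimate of the required coupling or sequence length, and we do not claim that 18 dB can be reached with the coupling of Ref.~\cite{Wang}. The states produced have a very broad momentum distribution and are not squeezed vacua. The value $V_*$ is also specific to a qubit. For a cavity of linewidth $\kappa$, Eq.~(\ref{tangent}) with $z=1$ replaces $w\Gamma$ by $\kappa$ in the lower bound, which is consistent with the floor $\Gamma_{th}/\kappa$ of Ref.~\cite{Kronwald}.

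\section{Conclusion}

We have shown that the infimum of the long-time quadrature variance of a cantilever assisted by one decaying qubit is $V_*=\gamma(n_{th}+1/2)/(\gamma+w\Gamma)$. No nonlinear or time-dependent coupling can do better without exponential energy growth, and qubit dephasing does not change the value. Red-sideband and carrier pulses suffice to approach it, so the two-tone scheme is not optimal at strong coupling. Equation (\ref{threshold}) is the exact condition for sustained squeezing. The optimum at a prescribed finite coupling, and short pulse sequences that capture most of the gain, remain open.

\appendix

\section{Steps of integrating the entropy balance}

Since $\langle N^2\rangle$ is locally bounded, so is the trace norm of $\mathcal L_0\rho$. In the interaction picture of $H(t)$, the state is thus locally Lipschitz in trace norm. For $\epsilon>0$ define
\[
S_\epsilon=\mathrm{tr}\,s_\epsilon(\rho),\qquad s_\epsilon(t)=-\int_0^t[1+\ln(t'+\epsilon)]\,dt' .
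\]
The function $s_\epsilon$ is smooth on $[0,1]$, and $S_\epsilon$ is unitarily invariant. Hence $\dot S_\epsilon=-\mathrm{tr}[\ln(\rho+\epsilon)\mathcal L_0\rho]$ almost everywhere. This is the weighted sum of the rates (\ref{SA}), with the logarithm replaced by $\ln[(\lambda_k+\epsilon)/(\lambda_j+\epsilon)]$.

Each term is at least $-|A_{jk}|^2\lambda_j$. This is obvious for $\lambda_k\ge\lambda_j$. Otherwise the term is at least its value at $\epsilon=0$, and $\lambda_k\ln(\lambda_k/\lambda_j)\ge\lambda_k-\lambda_j$. These lower bounds sum to $-\langle AA^\dagger\rangle$, which is locally bounded. As $\epsilon\to0$, $S_\epsilon$ increases to the finite value $S$. Fatou's lemma then shows that $S(T)-S(0)$ is at least the time integral of the weighted rates (\ref{SA}), as used in Eq.~(\ref{balance}).

\section{Confinement of the amplified quadrature}

We use a Lyapunov function. The adjoint $\mathcal L^\dagger$ preserves operators of the form $G=G_0(y)|g\rangle\langle g|+G_1(y)|e\rangle\langle e|$, because the off-diagonal terms cancel between $U_{c,+}$ and $U_{c,-}$. With $Q=\sin^2\vartheta$ and $d(y)=\chi F(y)-\gamma y/2$,
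\begin{align}
(\mathcal L^\dagger G)_0&=d\,G_0'+\frac{\gamma\nu}{2\Lambda^2}G_0''+r\sum_cQ\Big(\frac{y-c}\ell\Big)\big[G_1(y-c+wc)-G_0(y)\big],\\
(\mathcal L^\dagger G)_1&=d\,G_1'+\frac{\gamma\nu}{2\Lambda^2}G_1''+r\sum_cQ\Big(\frac{y-wc}\ell\Big)\big[G_0(y+c-wc)-G_1(y)\big]\nonumber\\
&\quad+\Gamma(G_0-G_1).
\end{align}

Let $\Delta_0=w\Gamma-\lambda>0$ and $\theta=\Delta_0/2\Gamma<1$, and let $0<\eta<1/2$ be small. We choose
\[
\ell=\eta^2,\qquad C=1+\frac{8\chi Y}\gamma,\qquad r=\frac{w\Gamma\delta}{\eta\ell\int Q},
\]
\[
G_0(y)=u(y),\qquad G_1(y)=(1-\theta\eta)\,u(y/w),\qquad u(y)=(1+y^2)^{\theta/2}.
\]
In this appendix the constants in $O(\cdot)$ are independent of $y$, $Y$, $\eta$ and $\Lambda$.

The total swap rates $R_0=r\sum_cQ((y-c)/\ell)$ and $R_1=r\sum_cQ((y-wc)/\ell)$ are Riemann sums. We take $\delta$ so small that
\[
R_0\le(1+\eta)\frac{w\Gamma}\eta,\quad R_1\le(1+\eta)\frac\Gamma\eta\quad\text{for all }y,
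\qquad R_0\ge(1-\eta)\frac{w\Gamma}\eta\quad\text{for }|y|\le C-1 .
\]
Since $|u'/u|\le1$, the two members of a pair (\ref{pair}) satisfy
\[
\frac{G_1(wc+\ell\xi)}{G_0(c+\ell\xi)}=1-\theta\eta+O(\eta^2).
\]

The drift obeys $y\,d(y)\le\lambda y^2$ everywhere, so $d\,G_i'\le\theta\lambda G_i$. For $|y|\ge C-1$, the bound $|F|\le2Y$ gives $y\,d(y)\le-\gamma y^2/4$, so $d\,G_0'\le-\theta\gamma G_0/8$. Also $|G_i''|=O(G_i)$. Up to an error $O(\eta\Gamma+\gamma\nu/\Lambda^2)$, we conclude that
\begin{align}
(\mathcal L^\dagger G)_0/G_0&\le\theta\lambda-w\theta\Gamma=-\theta\Delta_0&&(|y|\le C-1),\\
(\mathcal L^\dagger G)_0/G_0&\le-\theta\gamma/8&&(|y|>C-1),\\
(\mathcal L^\dagger G)_1/G_1&\le\theta\lambda+\theta\Gamma-\Gamma\Big[1-\frac{u(y)}{u(y/w)}\Big]&&(\text{all }y).\label{exc}
\end{align}

As $|y|\to\infty$, the bracket tends to $1-w^\theta\ge\theta(1+w)-\theta^2$. The limit of the right side of Eq.~(\ref{exc}) is therefore at most $-\theta\Delta_0+\Gamma\theta^2=-\theta\Delta_0/2$. So there is a $y_0$, independent of $Y$, such that this right side is below $-\theta\Delta_0/3$ for $|y|\ge y_0$.

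Put $\alpha=\theta\min(\Delta_0/6,\gamma/16)$. Fix $\eta$ so small, and take $\Lambda$ so large, that the error is at most $\alpha$. Then $\mathcal L^\dagger G\le-\alpha G$ except on the excited branch with $|y|<y_0$. There $\mathcal L^\dagger G+\alpha G$ is bounded above by a constant $A>0$ independent of $Y$ and $\Lambda$. Thus
\begin{equation}
\mathcal L^\dagger G\le-\alpha G+A .
\end{equation}
A regular stationary state has $\langle G\rangle\le A/\alpha$. Since $G\ge|y|^\theta/2$, Markov's inequality gives Eq.~(\ref{tail}) with $A_0=2A/\alpha$.

\section{Steps of realizing the target dynamics by sideband pulses}

All parameters of $\mathcal L$ are now fixed. For a generator or a channel, let $\mathcal V$ be the supremum of $2\langle x^2\rangle$ over its regular stationary states. Equation (\ref{result}) says that $\mathcal V(\mathcal L)\le V_*+\varepsilon/2$. Let $\mathcal N=N+1$, let $\mathcal H_K$ be the joint subspace with at most $K$ phonons, and let $\Pi_K$ project onto it.

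We use two standard facts. First, a set of states defined by bounds $\langle\mathcal N^m\rangle\le C_m$ for all $m$ is compact in trace norm, and $\langle x^2\rangle$ is continuous on it. Second, the regular states are those whose kernels are Schwartz functions. Every operator in $\mathcal L$ preserves this class, which justifies the moment equations used above.

\subsection{Growth of the moments}

For $a\ge0$ and $m\ge1$, the bath maps $(N+a)^m$ to a polynomial with leading term $-m\gamma N^m$. Hence
\begin{equation}
\mathcal L_0^\dagger(N+a)^m\le-\tfrac\gamma2(N+a)^m+\text{const}.\label{damp}
\end{equation}
The same holds for $(N+\sigma_+\sigma_-+a)^m$, which the qubit decay can only lower.

We also claim that for $h=H_s$ and $h=\pm h_c$,
\begin{equation}
\langle i[h,\mathcal N^m]\rangle\le\text{const}\times\langle\mathcal N^m\rangle^{1-1/2m}.\label{tame}
\end{equation}
Let $\mathcal P_d$ be the span of the operators $\beta(p)x^jp^k$ with $j+k\le d$, where $\beta$ is bounded and has bounded derivatives of all orders. Products add the degrees, and a commutator lowers the total degree by at least one. An element of $\mathcal P_{2m-1}$ is a finite sum of terms $A_1^\dagger A_2$ with $A_1\in\mathcal P_{m-1}$ and $A_2\in\mathcal P_m$. The modulus of its mean is thus at most a constant times $\langle\mathcal N^{m-1}\rangle^{1/2}\langle\mathcal N^m\rangle^{1/2}\le\langle\mathcal N^m\rangle^{1-1/2m}$.

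The commutator $[h_c,\mathcal N^m]$ consists of such terms multiplied by $\sigma_\pm$ and by a translation of $p$. Translations are unitary and preserve each $\mathcal P_d$, so Eq.~(\ref{tame}) holds for $\pm h_c$. For $H_s$ we have $i[H_s,\mathcal N]=-\chi\,x\phi^2x$ modulo $\mathcal P_1$. Therefore $i[H_s,\mathcal N^m]$ equals the nonpositive operator $-m\chi\,x\phi\,\mathcal N^{m-1}\phi x$ modulo $\mathcal P_{2m-1}$, which proves the claim.

Because $\Pi_K$ commutes with $\mathcal N$, Eq.~(\ref{tame}) holds with the same constant for $H_K=\Pi_KH_s\Pi_K$ and for $\pm h_{c,K}=\pm\Pi_Kh_c\Pi_K$.

\subsection{Reduction to finitely many levels}

Let $J$ be the number of labels $c$. For a small period $\tau$, define the channel
\begin{equation}
\Phi_K\rho=e^{\tau\mathcal L_0}\Big[(1-Jr\tau)\,e^{-i\tau H_K}\rho\,e^{i\tau H_K}+\frac{r\tau}2\sum_{c,\pm}e^{\mp ih_{c,K}}\rho\,e^{\pm ih_{c,K}}\Big].\label{Phi}
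\end{equation}
By Eq.~(\ref{tame}), the quantity $\langle\mathcal N^m\rangle^{1/2m}$ grows at a bounded speed along each of these unitary flows. Together with Eq.~(\ref{damp}), this shows that $\Phi_K$ maps $X=\langle\mathcal N^m\rangle$ to at most
\[
e^{-\gamma\tau/2}X+\text{const}\times\tau X^{1-1/2m}.
\]
The moments of regular fixed points are therefore bounded uniformly in $K$ and in small $\tau$.

Let $E$ be a matrix unit in the basis $|n,g\rangle,|n,e\rangle$. At fixed $K$ and $\tau\to0$, the operator $(\Phi_K^\dagger E-E)/\tau$ converges in norm to $\mathcal L_K^\dagger E$, where $\mathcal L_K$ is Eq.~(\ref{target}) with the truncated operators. Choose $\tau=\tau_K\to0$ so that the error is below $1/K$ for all matrix units on $\mathcal H_K$. As $K\to\infty$, we have $\mathcal L_K^\dagger E\to\mathcal L^\dagger E$ in norm, since $E$ has rank one and the truncations converge on each basis vector.

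Any limit point $\rho$ of regular fixed points of $\Phi_K$ is thus regular and satisfies $\mathrm{tr}(E\,\mathcal L\rho)=0$ for all $E$. That is, $\mathcal L\rho=0$. By compactness,
\begin{equation}
\limsup_{K\to\infty}\mathcal V(\Phi_K)\le\mathcal V(\mathcal L).
\end{equation}
We fix $K\ge2$ so large that $e^{\gamma\tau}\mathcal V(\Phi_K)\le V_*+3\varepsilon/4$.

The operators $H_K$ and $h_{c,K}$ are traceless. The former is purely imaginary in the number basis, because $f$ is odd, and the latter flips the qubit. So the $2J+1$ unitaries in Eq.~(\ref{Phi}) belong to $SU(\mathcal H_K)$, extended by the identity outside $\mathcal H_K$.

\subsection{Synthesis of the unitaries}

Sideband and carrier pulses are known to be universal on a truncated oscillator \cite{Law,Mischuck,Liu}. We need a version that also controls the highly excited states:

\emph{For each $U\in SU(\mathcal H_K)$ there is an integer $M$ such that, for every $L\ge K$, some finite sequence of red-sideband pulses and at most $M$ qubit rotations coincides with $U$ on $\mathcal H_L$.}

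The point is that $M$ does not depend on $L$. In the proof we use the fact that finite products of one-parameter subgroups fill the connected Lie group of the generated Lie algebra \cite{Jurdjevic}.

A red-sideband pulse fixes $|0,g\rangle$ and preserves each doublet $\{|n,g\rangle,|n-1,e\rangle\}$. With Pauli matrices $\tau^{(n)}_j$ on the doublets, two choices of its phase give the generators $Z_j=\bigoplus_n\sqrt n\,\tau_j^{(n)}$, $j=x,y$. Repeated double commutators with $Z_x$ turn $Z_y$ into multiples of $\bigoplus_nn^{k+1/2}\tau_y^{(n)}$ for all $k\ge0$. By the Vandermonde determinant, these span each $\tau_y^{(n)}$ separately on the first $L+1$ doublets. The same holds for $\tau_x^{(n)}$. Hence any $SU(2)$ rotation of a single doublet $n\le K$ has the stated property with $M=0$.

The unitaries with the property form a group. This group is invariant under conjugation by qubit rotations, because all these maps preserve $\mathcal H_L$. The conjugates of $\sigma_+$ span the traceless $2\times2$ matrices. The conjugated doublet rotations therefore supply the generators
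\[
\big(|n-1\rangle\langle n|+|n\rangle\langle n-1|\big)\otimes\sigma_j,\qquad 1\le n\le K,\quad j=x,y,z .
\]
Commutators at equal $n$ give $\big(|n-1\rangle\langle n-1|+|n\rangle\langle n|\big)\otimes\sigma_j$. Commutators of two consecutive operators of this kind give $|n\rangle\langle n|\otimes\sigma_j$ for $1\le n<K$, and subtraction gives $n=0$ and $n=K$. We now have $\mathfrak{su}(2)$ on every link of the chain $|0,g\rangle,|0,e\rangle,|1,g\rangle,\ldots,|K,e\rangle$. These algebras generate $\mathfrak{su}(2K+2)$, which proves the statement.

\subsection{Pulses of finite length}

Take one $M$ for all the unitaries in Eq.~(\ref{Phi}). In each period $\tau$, draw one of them with the probability shown in Eq.~(\ref{Phi}). Run its sequence for the cutoff $L$ at amplitude $g$, and then set $H=0$ for the rest of the period. The sequences last at most $t_g=O(1/g)$ at fixed $L$. Let $\Psi$ be the averaged channel of one period, with the dissipation acting throughout.

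The moments are bounded independently of $L$ and $g$. Red-sideband pulses commute with $N+\sigma_+\sigma_-$, and carrier pulses commute with $N$. We follow the observable $(N+a)^m$, starting with $a=M+2$. At the start of each run of red-sideband pulses, we replace it by the smaller observable $(N+\sigma_+\sigma_-+a-1)^m$. At the end of the run, we replace that by the smaller observable $(N+a-1)^m$. There are at most $M+1$ runs, and Eq.~(\ref{damp}) applies during all of them and between them. Hence
\begin{equation}
\Psi^\dagger\mathcal N^m\le e^{-\gamma\tau/2}(N+M+2)^m+\text{const}\le e^{-\gamma\tau/4}\mathcal N^m+\text{const},\label{unif}
\end{equation}
with constants independent of $L$ and $g$. The same argument bounds the moments within a period.

If $\rho$ is supported in $\mathcal H_L$, the loss-free pulse evolution stays in $\mathcal H_{L+M+1}$, where $\mathcal L_0$ is bounded. Duhamel's formula gives $\|\Psi\rho-\Phi_K\rho\|_1=O(1/g)$ at fixed $L$. Choose $g=g_L$ so that this error and $t_g/\tau$ are below $1/L$. By Eq.~(\ref{unif}), a regular fixed point of $\Psi$ has weight $O(1/L)$ outside $\mathcal H_L$. Its distance from its image under $\Phi_K$ therefore tends to zero as $L\to\infty$. Compactness gives
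\begin{equation}
\limsup_{L\to\infty}\mathcal V(\Psi)\le\mathcal V(\Phi_K).
\end{equation}

Finally, start from any regular state. By Eq.~(\ref{unif}), the averages of $\rho(\tau),\ldots,\rho(k\tau)$ lie in a compact set, and their limit points are regular fixed points of $\Psi$. While the drive is off, $\langle x^2\rangle$ relaxes towards $\nu>0$ at the rate $\gamma$. It is then at most $e^{\gamma\tau}$ times its value at the end of the period. The pulses occupy a fraction of at most $1/L$ of the time, with uniformly bounded moments. Thus
\[
\limsup_{T\to\infty}\frac1T\int_0^T2\langle x^2\rangle\,dt\le e^{\gamma\tau}\mathcal V(\Psi)+O(1/L),
\]
which is at most $V_*+\varepsilon$ for large $L$. This proves Eq.~(\ref{upper}).

\end{document}
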